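\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mbM}{\mathbf{M}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\LEG}{\mathbf{LEG}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\codim}{codim}

\title{Many numerical invariants in four-parameter families\\ of vector fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the topological classification of families of vector fields on $S^2$. N.~Goncharuk and Yu.~Kudryashov proved that locally generic $4$-parameter families can have arbitrarily many numerical invariants, and deduced that $5$-parameter families can have functional invariants. Their proof uses the smooth normal form of a saddle-node and an earlier theorem on the separatrix graphs ``ears'' and ``glasses''.

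We give a short proof of the same theorems that uses neither. It rests on an integer that counts the turns of two separatrices around a broken loop and can be read off the phase portrait modulo~$4$. No derivatives with respect to parameters are estimated, and $C^3$ smoothness is enough.
\end{abstract}

\section{Introduction}

Structural stability is typical for individual vector fields on the two-sphere. V.~Arnold conjectured that it is also typical for their finite-parameter families \cite[Sec.~I.3.2.8]{AAIS}. Yu.~Ilyashenko, Yu.~Kudryashov, and I.~Schurov \cite{IKS} found an open set of $3$-parameter families with a numerical invariant, and an open set of $6$-parameter families with a functional invariant. Further invariants of their first example are studied in \cite{GKphase,IMS1,IMS2}, and a semilocal example with a functional invariant is given in \cite{I25}. Other unstable $3$-parameter families, the unfoldings of ``ears'' and ``glasses'', were found in \cite{GKS}.

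In \cite{GK}, N.~Goncharuk and Yu.~Kudryashov showed that four parameters suffice for any number of invariants. We give a new proof of their main results, Theorems 7 and 8 in the arXiv version of \cite{GK}.
\begin{description}
\item[Theorem \ref{thm:num}:] An open subset of their class $\LEG_n$, of codimension $4$, has $n$ independent robustly invariant functions.
\item[Theorem \ref{thm:func}:] Unfoldings of this subset with $4+d$ parameters, $0<d<n$, have functional invariants.
\end{description}

The proof in \cite{GK} has two stages. First, the Ilyashenko--Yakovenko normal form \cite{IYa} and a lemma of Kotova and Stanzo \cite{KS} are used to find ``ears'' or ``glasses'' in the unfolding. Then the main theorem of \cite{GKS} is applied. That theorem relies in turn on \cite[Lemma 4]{IKS}, which says that the sparkling separatrix connections near a loop occur on a sequence of graphs in the parameter space, one for each number of turns. This needs estimates on the derivatives of the monodromy map in the parameters.

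We use none of these results. Instead, we let \emph{both} unstable separatrices of a saddle wind onto the loop. When the loop is broken, its stable separatrix has four possible positions relative to them, and the phase portrait tells these positions apart. Hence the numbers of turns in two equivalent families differ by a locally constant function (Corollary~\ref{cor:const}). We no longer need to know how the connections are arranged in the parameter space, and the required parameter values come from the Poincar\'e--Miranda theorem. For the saddle-nodes, an elementary distortion bound suffices.

The class $\LEG_n$, the invariants, and the plan of closing a loop in each Cherry cell in turn are due to \cite{GK}. Sparkling connections go back to \cite{MP}, and their double-logarithmic asymptotics is the basis of \cite{IKS}. The idea of synchronizing two loops through a connection between them is from \cite{GKS}. Several winding separatrices were used in \cite{GKphase} for another purpose, namely to get more invariants. Lemma~\ref{lem:Z}(c) is a form of Browder's continuation theorem \cite{Br}; see \cite{SS} for a derivation of that theorem from Brouwer's. The passage from numerical to functional invariants is that of \cite{IKS}.

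Theorem~\ref{thm:num} asserts the existence of an open set, and the set we construct differs from the one in \cite{GK}. The statements are the same, except that the unspecified high smoothness required there is replaced by $C^3$.

\section{Preliminaries}

\subsection{Families and equivalences}
We follow the terminology of \cite{GK}. Fix any $q\ge3$. Vector fields on $S^2$ are of class $C^q$, and local families $V=\{v_\alpha\}_{\alpha\in(\bbR^m,0)}$ are $C^q$ jointly in the point and the parameter. Some hyperbolic saddles are \emph{marked}, together with all their separatrices. The marking extends to nearby fields by continuity.

\begin{definition}
Two vector fields are \emph{equivalent} if an orientation preserving homeomorphism of $S^2$ takes the oriented orbits of one to those of the other and respects the marking. Two local families $V$, $\tilde V$ are \emph{equivalent} if there is a germ of a homeomorphism $h\colon(\bbR^m,0)\to(\bbR^m,0)$ such that $v_\alpha$ is equivalent to $\tilde v_{h(\alpha)}$ for all small $\alpha$.
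\end{definition}
This is the weak topological equivalence with $Sep$-tracking of \cite{GK}.

\begin{definition}
Let $\mbM$ be a submanifold of finite codimension in the space of marked fields. Write $\mbM^{\pitchfork,m}$ for the set of $m$-parameter local families transverse to $\mbM$ at $v_0\in\mbM$. A function $\varphi\colon\mbM\to\bbR$ is \emph{robustly invariant} if $\varphi(v_0)=\varphi(\tilde v_0)$ for all $m\ge\codim\mbM$ and all equivalent $V,\tilde V\in\mbM^{\pitchfork,m}$. Several functions are \emph{independent} if their differentials are linearly independent at every point of $\mbM$.
\end{definition}

An orbit \emph{comes from} a point, \emph{tends to} a point, or \emph{winds onto} a loop if its $\alpha$-limit set is that point, its $\omega$-limit set is that point, or its $\omega$-limit set is that loop, respectively. The \emph{characteristic number} of a saddle with eigenvalues $\mu_-<0<\mu_+$ is $|\mu_-|/\mu_+$.

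\subsection{Classical tools}
Besides the Poincar\'e--Bendixson theorem and the local phase portraits of hyperbolic points and saddle-nodes, we use three facts.
\begin{itemize}
\item[(A)] \emph{Monotonicity} (see \cite{ALGM}). Successive intersections of an orbit with a cross-section form a monotone sequence. A simple closed curve made of singular points and consistently oriented orbits meets a cross-section at most once.

\item[(B)] \emph{Passage near a saddle.} Let a saddle of $w_*$ have characteristic number $\lambda$. For $w$ near $w_*$, let $D$ be the correspondence map from a cross-section of a stable separatrix to a cross-section of an unstable one, in coordinates that measure the distance to these separatrices. Then $D(x)=x^{\lambda+o(1)}$ as $x\to0+$ and $w\to w_*$. Indeed, in a chart where the separatrices are the axes, $d\ln y/d\ln x$ is close to $-\lambda$ near the saddle, and the rest of the passage changes logarithms by $O(1)$.

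\item[(C)] \emph{The Poincar\'e--Miranda theorem} \cite{Mi}. Let $g_1,\dots,g_m$ be continuous functions on a box in $\bbR^m$. If each $g_i$ is negative on one face orthogonal to the $i$-th axis and positive on the opposite face, then they have a common zero.
\end{itemize}

\subsection{Cherry cells and lenses}
A \emph{Cherry cell} is a flow box whose interior has been modified to contain exactly two singular points, a saddle and a source, in the following way. One stable separatrix comes from the source. The other, called \emph{incoming}, enters through the entrance side. Both unstable separatrices leave through the exit side.

By the Poincar\'e--Bendixson theorem, every entering orbit other than the incoming separatrix leaves the cell. The orbits that leave strictly between the unstable separatrices are exactly those that come from the source and do not tend to the saddle.

A \emph{right lens} is a saddle $R$ with characteristic number $\rho<1$ and a separatrix loop $r$, such that a separatrix of another saddle $I$ winds onto $r$ in reverse time, and the second unstable separatrix of $R$ tends to a hyperbolic attractor. The second stable separatrix of $R$ is denoted by $s$.

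\section{Counting turns around a broken loop}\label{sec:loop}

\subsection{Frames}\label{sub:frames}
\begin{definition}
A \emph{frame} of a vector field consists of
\begin{itemize}
\item a saddle $L$ with characteristic number $\lambda>1$, unstable separatrices $l^u$, $u$, and a stable separatrix $l^s$, such that the other stable separatrix comes from a hyperbolic source $O$;
\item a compact cross-section $\Gamma$ that $l^u$ first meets at an interior point;
\item a Cherry cell not containing $L$, such that its unstable separatrices and the orbits leaving between them first meet $\Gamma$ along a segment $\Sigma$ in the interior of $\Gamma$.
\end{itemize}
Both saddles are marked. The separatrices through the ends of $\Sigma$ are denoted by $\gamma_1$ and $\gamma_2$, where $\gamma_1$ is the one farther from the first point of $l^u$ on $\Gamma$. The frame is \emph{closed} if $l^u=l^s$ and all orbits through $\Sigma$ wind onto this loop.
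\end{definition}

A frame persists under small perturbations. The orbits through $\Sigma$ are described in terms of marked separatrices and their limit sets. So if two fields with corresponding frames are equivalent and one frame is closed, then so is the other.

In this section $w_*$ is a field with a closed frame, $\lambda=\lambda(w_*)$, and $w$ is close to $w_*$. By (A), the loop meets $\Gamma$ once. Its \emph{inner} side is the one that does not contain $u$. Orbits near the loop on the outer side leave along $u$, so $\Sigma$ lies on the inner side.

Choose a coordinate $x$ on $\Gamma$, shifted depending on $w$, so that the last point of $l^s$ on $\Gamma$ is $x=0$ and $\Sigma\subset\{x>0\}$. Let $x=-\eps(w)$ be the first point of $l^u$. By (B), on a small fixed interval $(0,a]$ the first return map is increasing and has the form
\begin{equation}\label{eq:F}
F(x)=D(x)-\eps,\qquad D(x)=x^{\lambda+o(1)},\qquad D(x)\le x/2 .
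\end{equation}
Under $w_*$, the segment $\Sigma$ is carried into $(0,a)$ after finitely many returns, so the same is true for $w$. In particular, the frame of $w$ is closed if $\eps(w)=0$.

\subsection{Orbits that leave the loop}
\begin{lemma}\label{lem:exit}
Fix a short cross-section $C$ to the separatrix $u$ of $w_*$. For $w$ close to $w_*$ the following holds.
\begin{itemize}
\item[(a)] We have $\eps>0$ if and only if $l^s$ comes neither from $L$ nor from $O$.
\item[(b)] If $\eps>0$, then the points of $C$ whose orbits do not come from $O$ form a closed segment $J$ with ends on $u$ and $l^u$. Its length is $|J|=\eps^{\lambda+o(1)}$ as $w\to w_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Follow in reverse time the orbit through a point $x\le0$ of $\Gamma$ close to $0$. If $x<-\eps$, it runs along the outer side of $l^u$, passes $L$, and follows the other stable separatrix to $O$. If $x=-\eps$, it is $l^u$ and comes from $L$.

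If $-\eps<x\le0$, consider the closed curve formed by $L$, the arc of $l^u$ up to $-\eps$, the segment $[-\eps,0]$, and the arc of $l^s$ after $0$. The disc on its inner side is invariant in reverse time and contains the past of our orbit in its interior. This interior is disjoint from $u$ and $l^u$, and $O$ lies outside the disc. So the orbit comes neither from $L$ nor from $O$. Taking $x=0$ in these three cases gives (a).

The points of $C$ on one side of $u$ pass $L$ in reverse time and go to $O$. The points on the other side follow $l^s$ and reach $\Gamma$ at $x<0$. Hence $J$ consists of the point of $u$ and the image of $[-\eps,0)$. Its length is given by (B).
\end{proof}

\subsection{The number of turns}
Let $p_1>p_2$ be the ends of $\Sigma$. As long as $p_i>0$, let $p_{i+2}$ be the next intersection with $\Gamma$ of the orbit through $p_i$. The segments $\Sigma_j=[p_{2j+2},p_{2j+1}]$ are the successive images of $\Sigma$ under the return map. They are disjoint, because orbits meet $\Sigma$ only at their first intersection with $\Gamma$. Together with (A), this shows that the sequence $p_i$ decreases.

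Suppose that $\eps>0$. By \eqref{eq:F}, there is a first index $i$ with $p_i\le0$. Put
\[
N(w)=\begin{cases}2i&\text{if }p_i=0,\\ 2i-1&\text{if }p_i<0.\end{cases}
\]
Thus each turn adds $4$ to $N$. This number depends only on $w$ and its frame, and not on $w_*$.

\begin{lemma}\label{lem:N}
For $w$ close to $w_*$ with $\eps(w)>0$ the following holds.
\begin{itemize}
\item[(a)] The residue of $N$ modulo $4$ is $2$ if $l^s=\gamma_1$, is $3$ if $l^s$ comes from the source of the cell, is $0$ if $l^s=\gamma_2$, and is $1$ otherwise.
\item[(b)] In a small neighbourhood of $w$, the function $N$ differs from $N(w)$ by at most $1$.
\item[(c)] As $w\to w_*$, we have $N\to\infty$ and $N\sim 4\ln\bigl|\ln|J|\bigr|/\ln\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $p_i=0$, then $l^s=\gamma_1$ for odd $i$ and $l^s=\gamma_2$ for even $i$. If $p_i<0$ and $i$ is even, then $0$ is interior to some $\Sigma_j$, so $l^s$ comes from the source of the cell. If $p_i<0$ and $i$ is odd, then $0$ lies strictly between two consecutive segments $\Sigma_j$. By (A), no orbit through $\Sigma$ then passes through $0$, so none of the first three alternatives holds.

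(b) The points $p_1,\dots,p_{i+1}$ depend continuously on $w$. If $p_i<0$, then $N$ is locally constant. If $p_i=0$, then $p_{i-1}>0>p_{i+1}$, so the nearby values of $N$ are among $2i-1$, $2i$, $2i+1$.

(c) Let $0=t_0<t_1<\dots<t_m$ be the points of $l^s$ in $[0,a]$, so that $F(t_{j+1})=t_j$. Each interval $(t_j,t_{j+1}]$ contains exactly one point of $\gamma_1$, hence $N=4m+O(1)$. By \eqref{eq:F}, we have $D(t_1)=\eps$ and $t_1>\eps$, and therefore
\[
t_j<D(t_{j+1})<2t_j\qquad(1\le j<m).
\]
It follows that the differences $\ln|\ln t_j|-\ln|\ln t_{j+1}|$ are bounded and tend to $\ln\lambda$ as $t_{j+1}\to0$, $w\to w_*$. Since $t_{j+1}\ge2t_j$, only boundedly many $t_j$ exceed any given positive number. Also $t_m>F(a)$ is bounded away from zero, while $t_1\to0$. Summing over $j$, we get $m\to\infty$ and $\ln|\ln t_1|\sim m\ln\lambda$. Finally, $\ln|\ln t_1|$, $\ln|\ln\eps|$, and $\ln\bigl|\ln|J|\bigr|$ differ by $O(1)$.
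\end{proof}

\begin{corollary}\label{cor:const}
Let $w_\alpha$ and $\tilde w_\alpha$ depend continuously on a point $\alpha$ of a topological space. Suppose that they are close to fields with closed frames, that $w_\alpha$ is equivalent to $\tilde w_\alpha$, and that $\eps(w_\alpha)>0$ for all $\alpha$. Then $\eps(\tilde w_\alpha)>0$, and $N(w_\alpha)-N(\tilde w_\alpha)$ is locally constant.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:exit}(a). By Lemma~\ref{lem:N}(a,b), the difference is a multiple of $4$ and locally changes by at most $2$.
\end{proof}

\begin{remark}
With one winding separatrix, the analogous count is visible only modulo $2$, which does not distinguish a step forward from a step back. The second separatrix takes the place of the uniqueness of sparkling connections.
\end{remark}

\section{Ensemble ``lips'' and its invariants}

\subsection{The class $\LEG_n$ and the main theorems}
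\begin{definition}[\cite{GK}; see Figure 5 there]
A vector field belongs to $\LEG_n$ if it has the following elements.
\begin{itemize}
\item \emph{An ensemble ``lips''.} There are saddle-nodes $S_1$ and $S_2$, with a repelling and an attracting parabolic sector respectively. The unstable separatrix of $S_2$ is the stable separatrix of $S_1$; it is called the \emph{bridge}. An open set of orbits goes from $S_1$ to $S_2$. Cross-sections $\Gamma_1$, $\Gamma_2$ of the parabolic sectors are oriented so that the partially defined correspondence map $P\colon\Gamma_1\to\Gamma_2$ increases.
\item \emph{Cherry cells} with saddles $L_1,\dots,L_{n+1}$ and characteristic numbers $\lambda_k>1$. The incoming separatrix $l_k^s$ of $L_k$ comes from $S_1$ and crosses $\Gamma_1$ at $x_k$. The unstable separatrices $u_k$, $l_k^u$ tend to $S_2$ and cross $\Gamma_2$ at $y_k$, $z_k$.
\item \emph{A right lens} whose separatrix $s$ comes from $S_1$ and crosses $\Gamma_1$ at $x_0$.
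\end{itemize}
It is required that $x_0<x_1<\dots<x_{n+1}$ and $y_1<z_1<\dots<y_{n+1}<z_{n+1}$. The saddles $L_k$, $R$, $I$ are marked.
\end{definition}

The class has codimension $4$. Its local equations are $\eps_1=\eps_2=\beta=\delta=0$. Here $\eps_i$ is the parameter of the saddle-node $S_i$, positive when this point disappears. The function $\delta$ is the splitting of the loop $r$, and $\beta$ equals the splitting of the bridge when $\eps_1=\eps_2=0$. A transverse family contains a subfamily parametrized by $(\eps_1,\eps_2,\beta,\delta)$.

\begin{theorem}\label{thm:num}
For every $n\ge1$, there is a non-empty relatively open set $\mbM\subset\LEG_n$ on which the functions
\[
\varphi_k=\frac{\ln\lambda_k}{\ln\rho},\qquad k=1,\dots,n,
\]
are independent and robustly invariant.
\end{theorem}

Put $\Phi=(\varphi_1,\dots,\varphi_n)$. For $V\in\mbM^{\pitchfork,4+d}$, the set $S_V=\{\alpha: v_\alpha\in\mbM\}$ is a germ of a $d$-dimensional manifold. Define $f_V\colon(S_V,0)\to\bbR^n$ by $f_V(\alpha)=\Phi(v_\alpha)$.

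\begin{theorem}\label{thm:func}
Let $0<d<n$. If $V,\tilde V\in\mbM^{\pitchfork,4+d}$ are equivalent, then $f_V$ and $f_{\tilde V}$ differ by a homeomorphic change of variable in the domain. Every smooth germ $(\bbR^d,0)\to(\bbR^n,b)$ with $b$ in the open set $\Phi(\mbM)$ is realized as some $f_V$.
\end{theorem}

\subsection{Saddle-nodes}
Put $\sigma=1/20$ and $Q=\{|x|\le\sigma,\ |y|\le\sigma/4\}$. Consider fields $w$ that are $C^2$-close on $Q$ to $w_0=(x^2,-y)$. Their orbits can leave $Q$ only through the right side. If $w$ has no zeros in $Q$, then there is an increasing correspondence map $\pi$ from the left side to the right side. If $w$ has a saddle-node in $Q$, let $\pi$ be the constant map whose value is the exit point of the unstable separatrix. The \emph{distortion} of an increasing map is the ratio of the maximum of its derivative to the minimum.

\begin{lemma}\label{lem:sn}
The map $\pi$ depends continuously on $w$ in the uniform norm. For fields without zeros in $Q$, its distortion is bounded by a constant independent of $w$.
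\end{lemma}

\begin{proof}
Continuity needs checking only at a field with a saddle-node. All orbits from the left side tend to this point, so for nearby fields they stay in $Q$ for an arbitrarily long time. Hence any limit of exit points has its whole past in $Q$, and so lies on the unstable separatrix.

Now let $w$ have no zeros. Parametrize two orbits from the left side so that both exit at time $0$, and let $-T$ be the later of their entrance times. On $[-T,0]$, their difference $(\xi,\eta)$ solves a linear system whose matrix is an average of Jacobian matrices of $w$. This matrix differs from $\operatorname{diag}(0,-1)$ by at most $1/5$ in each entry. So the cone $|\xi|\le|\eta|$ is invariant in reverse time, and $\frac{d}{dt}|\eta|\le-|\eta|/2$ in this cone. Since $\xi(0)=0$, we obtain
\[
|\xi(t)|\le|\eta(t)|\le\tfrac{\sigma}{2}\,e^{-(t+T)/2},\qquad -T\le t\le0 .
\]
In particular, at time $-T$ both orbits are in $\{x\le-\sigma/2\}$, where $\dot x$ is bounded away from zero. Their entrance times therefore differ by a bounded amount. As $\Div w$ is Lipschitz, the integrals of $\Div w$ along the two passages differ by a bounded amount too. By Liouville's formula, $\pi'$ is the exponential of this integral times the ratio of the values of $\dot x$ at the entrance and at the exit. The last ratio is close to $1$.
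\end{proof}

\subsection{The open set $\mbM$}
We construct one field of class $\LEG_n$ and take its neighbourhood.

Take two copies of $Q$, with the field $w_0$ on $Q_2$ and $-w_0$ on $Q_1$. Let $\Gamma_i$ be the side $x=-\sigma$ of $Q_i$. Join the sides $x=\sigma$ by a flow box so that the two separatrices form a bridge. Let $B$ be a cross-section of the bridge, long enough to be met by the orbits through both of these sides, also after a small perturbation.

For nearby fields with $\eps_i\ge0$, we get maps $\pi_i\colon\Gamma_i\to B$, in forward time for $i=2$ and in reverse time for $i=1$. By Lemma~\ref{lem:sn}, they are continuous in the field. For $\eps_i=0$ the map $\pi_i$ is constant, and we take $\beta=\pi_2-\pi_1$ when $\eps_1=\eps_2=0$. For $\eps_i>0$ it is increasing, with distortion at most some $K$. \emph{The constant $K$ does not depend on the rest of the construction.} When $\eps_1,\eps_2>0$, the correspondence map from $\Gamma_2$ to $\Gamma_1$ is $\Delta=\pi_1^{-1}\circ\pi_2$.

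Join $\Gamma_1$ to $\Gamma_2$ by a second flow box, closing up an annulus. Paste into it, side by side, a right lens and $n+1$ Cherry cells with $\lambda_k>1$. To paste a lens, paste a time-reversed Cherry cell and replace a disc around its sink by a disc containing the lens. Extend the field to the sphere. We impose two conditions.
\begin{itemize}
\item[(M1)] All singular points other than $S_1$, $S_2$ are hyperbolic. The attractor of the lens is a sink $O'$. The saddles $R$ and $I$ belong to a closed frame of the time-reversed field.
\item[(M2)] For $k=1,\dots,n$, the map $P$ is defined on $(x_k,x_{k+1})$, and the function
\[
A_k(z)=x_k+K^2\,\frac{x_k-x_0}{z_k-y_k}\,(z-z_k)
\]
satisfies $A_k(z_{k+1})<x_{k+1}$ and $P(A_k(z))<z$ for $z_k<z\le z_{k+1}$.
\end{itemize}

To achieve (M1), start with a loop $r$ inside which all regular orbits spiral from $r$ to a sink. Draw a cross-section across $r$, and paste a time-reversed Cherry cell with saddle $I$ into a thin flow box just after it, inside $r$. Choose the extension to the sphere generically.

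To achieve (M2), modify the field in flow boxes adjacent to $\Gamma_1$ and $\Gamma_2$. This composes $P$ with arbitrary diffeomorphisms of these segments that are the identity near the ends. First make $y_1,z_1,y_2,\dots$ equally spaced, and make $x_{k+1}-x_k>2K^2(x_k-x_0)$. This gives the first inequality. Now $P\circ A_k$ maps $(z_k,z_{k+1}]$ onto some $(z_k,z_k']$ with $z_k'<y_{k+1}$, and $P(A_k(z))-z_k=O(z-z_k)$ by (B). Compose $P$ with a diffeomorphism of $\Gamma_2$ that fixes all $y_j$, $z_j$ and contracts each $[z_k,z_k']$ strongly towards $z_k$. This gives the second inequality.

Condition (M2) is open: near $z_k$ this follows from (B) and $\lambda_k>1$, and elsewhere from compactness. Let $\mcU$ be a small neighbourhood of the field we have built, and put
\[
\mbM=\LEG_n\cap\,\mcU .
\]
Every $w\in\mcU$ satisfies (M2) and has the following frames.
\begin{itemize}
\item The \emph{$k$-th left frame}, $k\le n$, with $L=L_k$, $u=u_k$, $\Gamma=\Gamma_2$, and $\Sigma=[y_{k+1},z_{k+1}]$.
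\item The \emph{right frame}, which is the frame of $-w$ from (M1). Its characteristic number is $1/\rho$, and we take its splitting as $\delta$. It is closed when $\delta=0$. We write $N'$ and $J'$ for its objects $N$ and $J$. By Lemma~\ref{lem:exit}, $J'$ consists of the points near $s$ on a cross-section whose orbits do not tend to $O'$.
\end{itemize}

\begin{lemma}\label{lem:dist}
A field $w\in\mcU$ belongs to $\mbM$ if and only if it is equivalent to a field of class $\LEG_n$, and if and only if $\eps_1=\eps_2=\beta=\delta=0$.
\end{lemma}

\begin{proof}
The four equations imply $w\in\mbM$, since the right frame is then closed and the other requirements are open. Conversely, let $w$ be equivalent to a field of class $\LEG_n$. Then $w$ has two non-hyperbolic singular points, so $\eps_1=\eps_2=0$. The bridge and an orbit from $S_1$ to $S_2$ form a simple closed curve. The corresponding curve of $w$ contains the only orbit that comes from $S_2$ and the only orbit that tends to $S_1$. By (A), it meets $B$ only once, so $\beta=0$. The same argument for the loop $r$ gives $\delta=0$.
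\end{proof}

\subsection{Synchronizing the two loops}
Fix $k\le n$ and a family transverse to $\mbM$. Restrict it to a subfamily with parameters $\alpha=(\eps_1,\eps_2,\beta,\delta)$. For $\delta>0$, let $c$ be the midpoint and $e$ the length of the segment $J'$ on $\Gamma_1$ near $x_0$. For $\delta=0$, put $c=x_0$ and $e=0$. These functions of $\alpha$ are continuous.

\begin{lemma}\label{lem:Z}
Every neighbourhood of the origin contains a compact set $Z\subset\{\eps_1>0,\ \eps_2>0,\ \delta\ge0\}$ with the following properties.
\begin{itemize}
\item[(a)] On $Z$ we have $\Delta(y_k)=c$ and $\Delta(z_k)=x_k-e$.
\item[(b)] On $Z_0=Z\cap\{\delta=0\}$, the $k$-th left frame and the right frame are closed, and $u_k=s$.
\item[(c)] Let $0<\delta_1<\delta_0$ be small enough. Every locally constant map on $Z\cap\{\delta_1\le\delta\le\delta_0\}$ takes the same value at some point with $\delta=\delta_1$ and some point with $\delta=\delta_0$.
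\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\eps_1,\eps_2,\delta\ge0$, consider the continuous functions
\[
g_1=\pi_2(y_k)-\pi_1(c),\qquad
g_2=\bigl[\pi_2(z_k)-\pi_2(y_k)\bigr]-\bigl[\pi_1(x_k-e)-\pi_1(c)\bigr].
\]
Fix a small $\beta_0>0$. When $\eps_1=\eps_2=0$, we have $g_1=\beta$. So for small $\tau>0$, the function $g_1$ has the sign of $\beta$ whenever $\beta=\pm\beta_0$ and $\eps_1,\eps_2,\delta\in[0,\tau]$.

For $\eps_1=0$ and $\eps_2=\tau$, the second bracket vanishes, and $g_2>0$. By compactness, we can fix a small $\eps_1>0$ for which $g_2$ is still positive on the face $\eps_2=\tau$ of the box
\[
\{|\beta|\le\beta_0,\quad 0\le\eps_2\le\tau,\quad 0\le\delta\le\tau\}.
\]
On the face $\eps_2=0$, the first bracket vanishes, and $g_2<0$ because $x_k-e>c$. Let $Z$ be the set of common zeros of $g_1$ and $g_2$ in this box. Then $\eps_2>0$ on $Z$, and (a) holds.

(b) For $\delta=0$ the right frame is closed, and (a) says that $u_k=s$ and $l_k^u=l_k^s$. Put $\ell=\pi_2(z_k)-\pi_2(y_k)=\pi_1(x_k)-\pi_1(x_0)$. For $z_k<z\le z_{k+1}$, the distortion bounds give
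\[
\pi_2(z)-\pi_2(z_k)\le K\ell\,\frac{z-z_k}{z_k-y_k}
=\frac{\ell}{K}\,\frac{A_k(z)-x_k}{x_k-x_0}
\le\pi_1(A_k(z))-\pi_1(x_k).
\]
Since $\pi_2(z_k)=\pi_1(x_k)$, the point $\Delta(z)$ is defined and $x_k<\Delta(z)\le A_k(z)$. By (M2), we get $z_k<P(\Delta(z))<z$. Thus all orbits through $(z_k,z_{k+1}]$ wind onto the loop of $L_k$.

(c) Let $\delta_0\le\tau$, and work in the part $\delta_1\le\delta\le\delta_0$ of the box. Let $Z'$ be the part of $Z$ on which the map takes the values that it attains at $\delta=\delta_0$, and let $Z''$ be the rest of $Z$. If (c) fails, then the closed sets
\[
X_0=Z'\cup\{\delta=\delta_0\},\qquad X_1=Z''\cup\{\delta=\delta_1\}
\]
are disjoint. The function $g_3=\dist(\cdot,X_1)-\dist(\cdot,X_0)$ is then positive on the face $\delta=\delta_0$, negative on the face $\delta=\delta_1$, and non-zero on $Z$. This contradicts (C) for $g_1,g_2,g_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:num}}
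A perturbation supported near $L_k$ changes $\lambda_k$ freely, keeps the other characteristic numbers, and keeps the field in $\mbM$. Hence the functions $\varphi_k$ are independent. They are negative, so their robust invariance follows from the next proposition, applied to $h$ and to $h^{-1}$.

\begin{proposition}\label{prop:ineq}
Let $V$ be transverse to $\mbM$, and let $\tilde V$ be a local family with $\tilde v_0\in\mbM$. Suppose that $h$ is a continuous germ, $h(0)=0$, and $v_\alpha$ is equivalent to $\tilde v_{h(\alpha)}$ for all small $\alpha$. Then $|\varphi_k(v_0)|\le|\varphi_k(\tilde v_0)|$ for $k=1,\dots,n$.
\end{proposition}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:Z}, so close to the origin that all fields below lie in $\mcU$. The symbols $\eps$, $N$, $J$ refer to the $k$-th left frame of $v_\alpha$, and $N'$, $J'$ to its right frame. A tilde denotes the same objects for $\tilde v_{h(\alpha)}$.

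\emph{Comparing the numbers of turns.} For $\alpha\in Z_0$, both frames of $v_\alpha$ are closed and $u_k=s$. By equivalence, the same holds for $\tilde v_{h(\alpha)}$. By compactness, there is $\delta_0>0$ such that every point of $Z\cap\{\delta\le\delta_0\}$ is close enough to a point of $Z_0$ for Section~\ref{sec:loop} to apply to all four frames.

If $0<\delta\le\delta_0$, then $\Delta(z_k)=x_k-e<x_k$, so $\eps>0$. By Corollary~\ref{cor:const}, the map
\[
\nu=(N-\tilde N,\ N'-\tilde N')
\]
is defined and locally constant on $Z\cap\{0<\delta\le\delta_0\}$. It takes finitely many values on the compact set $Z\cap\{\delta=\delta_0\}$. So Lemma~\ref{lem:Z}(c) gives a sequence in $Z$ along which $\delta\to0+$ and $\nu$ is bounded. Passing to a subsequence, we may assume that it converges to a point $\alpha_*\in Z_0$. All limits below are taken along this sequence. Since $N,N'\to\infty$, we have
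\begin{equation}\label{eq:same}
\tilde N\sim N,\qquad \tilde N'\sim N'.
\end{equation}

\emph{The first family.} Take both $J$ and $J'$ on $\Gamma_1$ near $x_0$. The map $\Delta$ is a diffeomorphism that depends $C^1$-continuously on $\alpha$ near $\alpha_*$. Hence $\eps=\Delta^{-1}(x_k)-z_k$ is comparable to $x_k-\Delta(z_k)=|J'|$. By Lemma~\ref{lem:exit}(b),
\[
|J|=|J'|^{\lambda+o(1)},\qquad \lambda=\lambda_k(v_{\alpha_*})>1 .
\]
This has two consequences. First, Lemma~\ref{lem:N}(c) gives
\begin{equation}\label{eq:first}
\lim N'/N=|\varphi_k(v_{\alpha_*})| .
\end{equation}
Second, eventually $|J|<|J'|/2$. One end of $J$ is $\Delta(y_k)$, the midpoint of $J'$, so $J\subset J'$. The ends of $J$ lie on $u_k$ and $l^u_k$. Therefore \emph{neither $u_k$ nor $l_k^u$ tends to the sink $O'$}.

\emph{The second family.} The last property is preserved by equivalence, since $O'$ is the limit of a marked separatrix. Take both $\tilde J$ and $\tilde J'$ on a short cross-section to the connection $u_k=s$ of $\tilde v_{h(\alpha_*)}$. By Lemma~\ref{lem:exit}(b), both ends of $\tilde J$ lie in $\tilde J'$, so $|\tilde J|\le|\tilde J'|$. Now Lemma~\ref{lem:N}(c) gives
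\begin{equation}\label{eq:second}
\limsup\tilde N'/\tilde N\le|\varphi_k(\tilde v_{h(\alpha_*)})| .
\end{equation}

By \eqref{eq:same}--\eqref{eq:second}, we have $|\varphi_k(v_{\alpha_*})|\le|\varphi_k(\tilde v_{h(\alpha_*)})|$, where $\varphi_k$ is given by the same formula on all of $\mcU$. The set $Z$, and with it $\alpha_*$, can be taken arbitrarily close to the origin. The proposition follows by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:func}}
Let $h$ realize the equivalence of $V$ and $\tilde V$. By Lemma~\ref{lem:dist}, we have $h(S_V)=S_{\tilde V}$. For small $\alpha\in S_V$, the germs of $V$ at $\alpha$ and of $\tilde V$ at $h(\alpha)$ are equivalent and transverse to $\mbM$. So Theorem~\ref{thm:num} gives $f_V=f_{\tilde V}\circ h|_{S_V}$.

Now let $f\colon(\bbR^d,0)\to(\bbR^n,\Phi(v))$ be a smooth germ, where $v\in\mbM$. Perturbations of $v$ supported near $L_1,\dots,L_n$ give a smooth family $v^{b}\in\mbM$, $b\in(\bbR^n,\Phi(v))$, with $\Phi(v^{b})=b$. Choose fields $w_1,\dots,w_4$ spanning a complement to the tangent space of $\mbM$ at $v$. The family
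\[
v^{f(\theta)}+\alpha_1w_1+\dots+\alpha_4w_4,\qquad(\theta,\alpha)\in(\bbR^d\times\bbR^4,0),
\]
is transverse to $\mbM$, meets it along $\{\alpha=0\}$, and has $f_V=f$. \qed

\section{Further questions}
Proposition~\ref{prop:ineq} needs neither injectivity of $h$ nor transversality of $\tilde V$. This is in the spirit of \cite[Conjecture 2]{GK}, which asks whether the invariant of ``ears'' and ``glasses'' survives a merely continuous change of parameters. That conjecture allows a single winding separatrix in each loop, whereas our count uses two, so we do not settle it. We also do not know whether Theorem~\ref{thm:num} holds with $\mbM=\LEG_n$: without a condition like (M2), a limit cycle may separate the loop of $L_k$ from the next Cherry cell.

\end{document}
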